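\documentclass[11pt,prd,aps,onecolumn,floatfix,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\n}{\bm{n}}

\begin{document}
\title{Squeezed Gravitational Waves from Nonlinear Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that nonlinear memory squeezes the gravitational radiation of a bound source, for every semiclassical state of the source, and we bound the squeezing from below in terms of the classical waveform. The squeezing parameter grows without limit, though very slowly, with the observation time. For a coherent ringdown the effect is of first order in the mode amplitude. With damping included, it ranges from $11$ to $25$ percent for the windows we consider, at the amplitude where second harmonic generation has been estimated to give one percent.
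\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves can be treated as classical as long as they are in a coherent state, or in a statistical mixture of such states~\cite{MWcoherent}. In those states no quadrature of the field is quieter than it is in the vacuum. If some quadrature has $S<1$ times its vacuum variance, the classical description fails, and we call $1-S$ the degree of squeezing. Manikandan and Wilczek~\cite{MW} estimated the squeezing that second harmonic generation produces in a black hole ringdown of dimensionless amplitude $A$. They modeled the radiation by two undamped oscillators, took the coupling from the amplitude ratio $0.15$ of the quadratic quasinormal mode~\cite{Cheung,Mitman}, and started from a coherent state. Their result is
\begin{equation}
1-S\approx\tfrac12(0.15\,A)^2\approx0.011\,A^2,\label{eqMW}
\end{equation}
or one percent for $A\approx1$. It leaves open the effect of damping, and the effect of whatever quantum state the merger actually prepares. Here we consider a different nonlinearity, for which both can be taken into account and which gives a larger effect.

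The energy carried by a gravitational wave is itself a source of gravitational waves. The resulting permanent strain is the nonlinear memory~\cite{Christodoulou,WisemanWill,Thorne,BlanchetDamour}. Set $c=1$ and write the strain at large distance as $C_{AB}(u,\n)/r$, with $u$ the retarded time and $\n$ a point of the unit sphere. In terms of the news $N_{AB}=\partial_uC_{AB}$, one of Einstein's equations reads exactly~\cite{Bondi}
\begin{equation}
\partial_u m=\tfrac14D^AD^BN_{AB}-4\pi G\,F,\qquad F=\frac{N_{AB}N^{AB}}{32\pi G}.\label{eqBondi}
\end{equation}
Here $m$ is the Bondi mass aspect, $D_A$ is the derivative on the sphere, and $F$ is the energy flux per solid angle. This equation ties the low-frequency part of the radiation to the energy in its high-frequency part, and it does so for the fluctuations as well as for the averages. In a coherent state, however, different frequencies fluctuate independently.

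We turn this conflict into a bound. The outgoing radiation has a quadrature with $S=1/(1+\kappa^2)$, where $\kappa$ is determined by the classical energy spectrum and the observation time. No model of the source is needed. If the ringdown is coherent to begin with, as is assumed in Ref.~\cite{MW}, a second quadrature has $S\approx1-\kappa$. For the fundamental Schwarzschild mode we find $\kappa\gtrsim0.062\,A\sqrt L$, where $L$ is a logarithm of the observation time. The squeezing is thus linear in $A$, while Eq.~\eqref{eqMW} is quadratic.

Second harmonic generation in ringdown was also proposed as a source of nonclassical states by Guerreiro~\cite{GuerreiroSHG}. Calculations on prescribed backgrounds~\cite{Su,Das,Kanno,GuerreiroEnt} give squeezing parameters of order $10^{-4}$ for an inspiral~\cite{Kanno} and $10^{-2}$ for three-wave mixing~\cite{GuerreiroEnt}. Among them, Ref.~\cite{Su} shows that a quasinormal mode squeezes a scalar test field. Larger values have been proposed for axion clouds~\cite{Dorlis} and in a model of ultrarelativistic scattering~\cite{Stasto}.

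The works closest to ours in mechanism are Ref.~\cite{GuerreiroEnt}, which argues that short gravitational waves become entangled with long ones through their stress tensor, and Ref.~\cite{Carney}, which shows that soft radiation decoheres hard particles. The conservation law that we use is the known supertranslation form of Weinberg's soft theorem~\cite{Weinberg,Strominger}. Memory over finite times was studied quantum mechanically in Refs.~\cite{Bousso}, and conservation laws were used to infer nonclassicality in optics by Hillery~\cite{Hillery}. Our contribution is to show that this law forces noise below the vacuum level, and to calculate by how much.

\section{Quantum mechanical description of a wave and its memory\label{SecModel}}

We expand about a classical solution, $N_{AB}=\bar N_{AB}+\delta N_{AB}$, and keep terms linear in the fluctuations. This is the leading order in $\hbar$, and it does not require the classical solution to be weak. We make three assumptions.
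\begin{enumerate}
\item[(i)] The fluctuations of the source are of order $\hbar^{1/2}$. Its state is otherwise arbitrary. It may be mixed, squeezed, or far noisier than a coherent state.
\item[(ii)] The incoming gravitational field is in its vacuum state.
\item[(iii)] The source remains bound, emits only gravitational waves, and is classically at rest at early and late times. (Recoil is included in Appendix~\ref{AppRecoil}.)
\end{enumerate}
Let $R$ be the largest of three lengths: the size of the source, its gravitational radius, and the wavelength of its radiation. The classical waveform will enter only through the frequency-weighted energy
\begin{equation}
\mathcal W(\n)=\int_0^\infty d\omega\,\omega\,\frac{dE}{d\omega\,d\Omega},\qquad W=\int d\Omega\,\mathcal W(\n).\label{eqW}
\end{equation}
We take $W$ and the total radiated energy to be finite.

Choose a smooth real function $f(\n)$ that contains only harmonics with $\ell\geq2$. Choose also a smooth window $w(u)$, equal to one for $|u|\leq\tau$ and to zero for $|u|\geq T$, with the burst near $u=0$. We consider two observables of the outgoing radiation,
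\begin{equation}
Q=\int du\,d\Omega\;w\,f\,F,\qquad B=\frac{1}{16\pi G}\int du\,d\Omega\;w\,N^{AB}D_AD_Bf.\label{eqQB}
\end{equation}
The first is an anisotropy of the radiated energy. The second is the corresponding component of the memory, measured in a finite time. Multiplying Eq.~\eqref{eqBondi} by $wf/4\pi G$ and integrating by parts gives
\begin{equation}
B-Q=-\frac{1}{4\pi G}\int du\,d\Omega\;\dot w\,f\,m.\label{eqExact}
\end{equation}
The right-hand side involves only the times $|u|>\tau$, well before and well after the burst. It is also blind to the total mass and, at linear order, to the momentum of a source at rest, since these have $\ell\leq1$. What remains of it is the contribution of long incoming waves, which pass the source undisturbed. In Appendix~\ref{AppLaw} we obtain
\begin{equation}
\delta B-\delta Q=B_{\rm in}+\mathcal R,\label{eqLaw}
\end{equation}
where $B_{\rm in}$ is the operator that $B$ would be if the incoming field crossed empty space. The remainder $\mathcal R$ is smaller by a factor $R/\tau$, up to logarithms. From now on we take the limit $\tau/R\to\infty$ with the shape of the window, and hence $T/\tau$, held fixed. In this limit the variance of $\mathcal R$ vanishes and that of $B_{\rm in}$ stays constant.

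\subsection{Coherent-state noise and the observation time}

Both $\delta B$ and $\delta Q$ are real linear functionals of $\delta N_{AB}$. Any real combination of them is therefore a quadrature of one mode of the outgoing field. If that field were coherent, they would be uncorrelated and would have the variances (Appendix~\ref{AppNoise})
\begin{equation}
\sigma_Q^2=\hbar\int d\Omega\,f^2\,\mathcal W,\qquad
\sigma_B^2=\frac{\hbar}{64\,G L}\int d\Omega\,f\Lambda f.\label{eqSigma}
\end{equation}
Here $\Lambda=D^2(D^2+2)$, with eigenvalues $\Lambda_\ell=(\ell-1)\ell(\ell+1)(\ell+2)$, and
\begin{equation}
L=\frac{\pi}{\mathcal D[w]},\qquad \mathcal D[w]=\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,|\omega|\,|\tilde w(\omega)|^2,\label{eqL}
\end{equation}
with a tilde denoting the Fourier transform. The first variance is the shot noise of the gravitons. The second is the vacuum noise in a measurement of memory.

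Stretching the window does not change $\mathcal D[w]$, but tapering it slowly does. The supremum of $L$ over all admissible windows is
\begin{equation}
L=\frac{\pi K'(k)}{2K(k)}\simeq\ln\frac{4T}{\tau},\qquad k=\frac{\tau}{T},\label{eqLopt}
\end{equation}
where $K$ and $K'$ are the complete elliptic integrals of modulus $k$ and $\sqrt{1-k^2}$. A long enough observation can thus resolve the memory left by the shot noise of the burst.

\subsection{Obtaining the coupling $\kappa$ from the classical waveform}

Introduce $b=\delta B/\sigma_B$, $b_{\rm in}=B_{\rm in}/\sigma_B$ and $x=\delta Q/\sigma_Q$, each of which has unit variance in the vacuum. Equation~\eqref{eqLaw} becomes
\begin{equation}
b=b_{\rm in}+\kappa\,x,\qquad
\kappa^2=\frac{\sigma_Q^2}{\sigma_B^2}=64\,GL\,\frac{\int d\Omega\,f^2\,\mathcal W}{\int d\Omega\,f\Lambda f}.\label{eqKappa}
\end{equation}
This is the input-output relation of a quantum nondemolition measurement, in which the memory mode records an amplitude quadrature of the burst. Planck's constant has canceled from the coupling, and no quantization volume or interaction time has to be chosen.

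There is a lower bound on $\kappa$ that does not depend on the radiation pattern. The five real harmonics with $\ell=2$ have $\Lambda_2=24$, and their squares add up to $5/4\pi$. The average of $\kappa^2$ over these five choices of $f$ is therefore $(64/24)\,GLW/4\pi$, and at least one of them has
\begin{equation}
\kappa^2\geq\frac{2}{3\pi}\,L\,GW.\label{eqUniversal}
\end{equation}
In conventional units $GW$ is $W$ divided by the Planck luminosity $c^5/G$.

\section{Degree of Squeezing\label{SecSq}}

Consider first the quadrature $b-\kappa x$. Its vacuum variance is $1+\kappa^2$. By Eq.~\eqref{eqKappa} it equals $b_{\rm in}$, whose variance is $1$ by assumption (ii). Hence
\begin{equation}
S=\frac{1}{1+\kappa^2}\leq\left(1+\frac{2}{3\pi}\,L\,GW\right)^{-1},\label{eqMain}
\end{equation}
where $f$ is chosen as in Eq.~\eqref{eqUniversal}. This is our main result. A mixture of coherent states has the vacuum variance plus a nonnegative classical variance in every quadrature. It follows that, under assumptions (i)--(iii), the radiation is neither coherent nor a mixture of coherent states. Since $L$ can be made arbitrarily large, there is no positive lower limit on $S$ in an asymptotically flat spacetime.

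Damping, absorption by the horizon and noise in the source do not weaken Eq.~\eqref{eqMain}. They may change the waveform and the fluctuations of the energy that escapes. But the memory is sourced by that same energy, so its fluctuations cancel from $b-\kappa x$.

We can do better if we know the noise of the burst. Suppose that the total radiated anisotropy has a finite variance, and write $V=\langle x^2\rangle$. Then $b_{\rm in}$ is uncorrelated with $x$ (Appendix~\ref{AppNoise}), and the covariance matrix of $(b,x)$ is
\begin{equation}
\begin{pmatrix}1+\kappa^2V&\kappa V\\ \kappa V&V\end{pmatrix}.\label{eqCov}
\end{equation}
The vacuum covariance is the unit matrix, so the best combination of $b$ and $x$ has $S$ equal to the smaller eigenvalue,
\begin{equation}
S(V)=\tfrac12\left[t-\sqrt{t^2-4V}\right],\qquad t=1+(1+\kappa^2)V.\label{eqSV}
\end{equation}
This tends to $1/(1+\kappa^2)$ as $V\to\infty$, so Eq.~\eqref{eqMain} is the best that these two observables can give for an unknown source. If the burst has the amplitude noise of a coherent state, $V=1$, then
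\begin{equation}
S=\left(\sqrt{1+\frac{\kappa^2}{4}}-\frac{\kappa}{2}\right)^2=1-\kappa+O(\kappa^2).\label{eqCoh}
\end{equation}
Equivalently, $S=e^{-2r}$ with $\sinh r=\kappa/2$, the form familiar from ponderomotive squeezing~\cite{Kimble}.

We now turn to the ringdown. Let the azimuthal harmonics $\pm2$ of the waveform be given for $u>0$ by the fundamental Schwarzschild mode,
\begin{equation}
r\,(h_+-ih_\times)=A\,GM\left[e^{-i\omega_Qu}\,{}_{-2}Y_{22}+e^{i\omega_Q^*u}\,{}_{-2}Y_{2,-2}\right],\label{eqRD}
\end{equation}
with $GM\omega_Q=0.3737-0.0890\,i$~\cite{Leaver}. The ratio $0.15$ is quoted in this normalization, so $A$ is the amplitude in Eq.~\eqref{eqMW}. The energy of the mode is
\begin{equation}
E_{\rm RD}=\frac{(A\,GM)^2\,|\omega_Q|^2}{16\pi G\,|{\rm Im}\,\omega_Q|}=0.0330\,A^2M.\label{eqERD}
\end{equation}
We assume nothing about the waveform at $u<0$, or about its other azimuthal harmonics. In Appendix~\ref{AppRD} we show that, whatever these are, $W\geq|\omega_Q|E_{\rm RD}$, and that the choice $f=Y_{20}$ gives
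\begin{equation}
\kappa^2\geq\frac{20}{21\pi}\,L\,G|\omega_Q|E_{\rm RD}=3.84\times10^{-3}\,A^2L.\label{eqKRD}
\end{equation}
The damping is treated exactly here. For a Kerr mode with nonzero azimuthal number, Eq.~\eqref{eqUniversal} gives the same inequality with $2/3\pi$ in place of $20/21\pi$.

In the setting of Ref.~\cite{MW} the ringdown starts out coherent, with vacuum noise in every mode. Then $V=1$ at zeroth order in $A$, apart from a Hawking occupation of about $10^{-4}$ at these frequencies. A rotation by $\pi/2$ reverses the sign of $A$ and leaves $Q$ unchanged, so $V$ has no term linear in $A$. Second harmonic generation contributes at order $A^2$. Equations~\eqref{eqCoh} and~\eqref{eqKRD} therefore give
\begin{equation}
1-S\gtrsim0.062\,A\sqrt L\label{eqLinear}
\end{equation}
at leading order. This exceeds Eq.~\eqref{eqMW} by a factor of about $5.5\sqrt L/A$.

\begin{table}[t]
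\caption{Lower bounds on the degree of squeezing $1-S$ for the ringdown~\eqref{eqRD}, from Eqs.~\eqref{eqLopt} and~\eqref{eqKRD}. The columns ``any state'' use Eq.~\eqref{eqMain}, and the columns $V=1$ use Eq.~\eqref{eqCoh}. The last row is the second harmonic estimate of Ref.~\cite{MW}.\label{Tab}}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
 & & \multicolumn{3}{c}{$A=1$} & \multicolumn{3}{c}{$A=0.3$}\\
$T/\tau$ & $L$ & $\kappa$ & any state & $V=1$ & $\kappa$ & any state & $V=1$\\
\hline
$10$ & 3.69 & 0.119 & 1.4\% & 11\% & 0.036 & 0.13\% & 3.5\%\\
$10^3$ & 8.29 & 0.179 & 3.1\% & 16\% & 0.054 & 0.29\% & 5.2\%\\
$10^5$ & 12.9 & 0.223 & 4.7\% & 20\% & 0.067 & 0.44\% & 6.5\%\\
$10^9$ & 22.1 & 0.291 & 7.8\% & 25\% & 0.087 & 0.76\% & 8.4\%\\
\hline
Eq.~\eqref{eqMW} & & & & 1.1\% & & & 0.10\%
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{Tab} lists some values. We include $A=1$ for comparison with Ref.~\cite{MW}, although it is a generous amplitude. Already at $T/\tau=10$, the bound that holds for every state exceeds the earlier estimate for a coherent state. For a remnant of $60$ solar masses $GM\approx0.3$~ms. Taking $\tau=1$~s, the four rows correspond to $T$ of about ten seconds, a quarter of an hour, a day, and thirty years.

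The squeezing is not confined to one angular pattern. Choose a basis $f_a$ that diagonalizes both quadratic forms in Eq.~\eqref{eqSigma}. If the energy fluctuations have their coherent-state covariance for all $f$, the pairs $(b_a,x_a)$ are mutually uncorrelated, and each obeys Eq.~\eqref{eqCoh} with its own $\kappa_a$. Taking the trace in the basis of spherical harmonics gives a sum rule,
\begin{equation}
\sum_a\sinh^2r_a=\frac14\sum_a\kappa_a^2=16\,GLW\sum_{\ell\geq2}\frac{2\ell+1}{4\pi\Lambda_\ell}=\frac{4}{3\pi}\,L\,GW.\label{eqSum}
\end{equation}
The sum over $\ell$ telescopes, because $(2\ell+1)/\Lambda_\ell=1/(\ell^2-1)-1/[(\ell+1)^2-1]$. Thus no choice of $f$ can exceed the value of $\kappa^2$ in Eq.~\eqref{eqUniversal} by more than a factor of eight.

Equation~\eqref{eqSum} also checks our normalization. An excess variance $\kappa_a^2$ in one quadrature amounts to $\kappa_a^2/4$ quanta. According to Weinberg's formula~\cite{Weinberg}, a massless particle of energy $\varepsilon$ that leaves a heavy source is accompanied by $(4G\varepsilon^2/3\pi\hbar)\,d\omega/\omega$ soft gravitons. The gravitons of the burst have $\sum\varepsilon^2=\hbar W$, and integrating over $1/T<\omega<1/\tau$ reproduces Eq.~\eqref{eqSum} to logarithmic accuracy.

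\section{Discussion}

We have found that gravitational radiation is squeezed because it gravitates. The lower bound~\eqref{eqMain} requires only the classical energy spectrum, so it applies to a complete merger as well as to its ringdown, and it is independent of the state that the merger prepares. For a coherent ringdown, the squeezing is more than an order of magnitude above the second harmonic estimate for most of the cases in Table~\ref{Tab}.

The two mechanisms squeeze different modes. Second harmonic generation acts within the band of the ringdown. Our mode combines that band with frequencies between $1/T$ and $1/\tau$, and the memory coupling does not squeeze either band alone. The growth with time is also slow in practice, since the age of the universe limits $L$ to about $40$ for $\tau=1$~s. Like the earlier estimates, ours assumes a vacuum input. A background that multiplies the variance of $B_{\rm in}$ by some factor multiplies $S$ in Eq.~\eqref{eqMain} by the same factor.

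We do not claim that the effect can be detected. Both observables in Eq.~\eqref{eqQB} are local on the sphere, so one may take $f$ to be supported in a cap of angular radius $\theta_0$, with azimuthal dependence $\cos2\phi$ about its center. The radiation within the cap is then squeezed. But $\Lambda$ contains four derivatives, so $\kappa\propto\theta_0^2$. This suppression by the solid angle agrees with Ref.~\cite{Miyauchi} (see also Ref.~\cite{Fang}), and it is overwhelming for a detector on Earth.

We conclude that a coherent state is never an exact description of the radiation from a bound source, even at leading order in $\hbar$, and that the classical waveform tells us the least amount by which it fails.

\appendix

\section{Vacuum noise of the energy and the memory\label{AppNoise}}

Write $N_{AB}=\sqrt{32\pi G}\,\sum_{a=1,2}\dot\varphi_a\,e^a_{AB}$, with orthonormal polarization tensors $e^a_{AB}$, so that $F=\sum_a\dot\varphi_a^2$. At null infinity the $\varphi_a$ are canonical free fields~\cite{Ashtekar}. In the vacuum, and for the fluctuations in any coherent state,
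\begin{equation}
\langle\dot\varphi_a(u,\n)\,\dot\varphi_b(u',\n')\rangle_0=\frac{\hbar}{4\pi}\,\delta_{ab}\,\delta^2(\n,\n')\int_0^\infty d\omega\,\omega\,e^{-i\omega(u-u')}.
\end{equation}
For a real symmetric trace-free test tensor $g^{AB}(u,\n)$ this gives
\begin{equation}
\Var_0\int du\,d\Omega\,g^{AB}\,\delta N_{AB}=8\pi G\hbar\int d\Omega\,\mathcal D[g],\label{eqVar0}
\end{equation}
where $\mathcal D$ is defined in Eq.~\eqref{eqL} and tensor indices are contracted.

For $\delta Q$ the test tensor is $g_Q=wf\bar N/16\pi G$. The classical news has finite energy and finite $W$, which means that it lies in the Sobolev space $H^{1/2}$ in time. Hence $w\bar N\to\bar N$ in that space as $\tau\to\infty$. By Parseval's theorem $\mathcal W=\mathcal D[\bar N]/32\pi G$, and Eq.~\eqref{eqVar0} gives $\sigma_Q^2=\hbar\int f^2\mathcal W$.

For $\delta B$ the test tensor is $g_B=w\,(D_AD_Bf)^{\rm TF}/16\pi G$, where TF denotes the trace-free part. On the unit sphere $\int|D_AD_Bf|^2=\int(D^2f)^2-\int|D_Af|^2$. Subtracting the trace, $\frac12\int(D^2f)^2$, leaves
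\begin{equation}
\int d\Omega\,\left|(D_AD_Bf)^{\rm TF}\right|^2=\frac12\int d\Omega\,f\Lambda f.
\end{equation}
Therefore $\sigma_B^2=\hbar\,\mathcal D[w]\int f\Lambda f/64\pi G$, which is Eq.~\eqref{eqSigma}.

The vacuum covariance of $\delta B$ and $\delta Q$ is given by the bilinear form associated with Eq.~\eqref{eqVar0}. Split its frequency integral at $|\omega|=(R\tau)^{-1/2}$. Below this frequency the norm of $g_Q$ tends to zero, and above it the norm of $g_B$ does. Both total norms are bounded, so the covariance vanishes in the limit by the Cauchy--Schwarz inequality.

The same splitting shows that the covariance of $B_{\rm in}(\tau)$ with $B_{\rm in}(\tau')$ vanishes as $\tau\to\infty$ at fixed $\tau'$. Regard the symmetrized covariance in the actual state as an inner product. The operators $B_{\rm in}(\tau)$ have bounded norm and become orthogonal to each member of their own family, and hence to its closed span. They are always orthogonal to the complement of that span. Their covariance with any fixed observable of finite variance thus tends to zero. Applying this to the mean-square limit of $\delta Q$ gives Eq.~\eqref{eqCov}.

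It remains to optimize the window, which is a classical problem of conformal capacity~\cite{Ahlfors}. The harmonic extension of $w$ to the upper half of the plane $z=u+iy$ has Fourier transform $\tilde w\,e^{-|\omega|y}$, and its Dirichlet integral is $\mathcal D[w]$. We must therefore minimize the Dirichlet integral over functions that equal one on $[-\tau,\tau]$ and zero on the real rays $|u|\geq T$. The integral is conformally invariant, and
\begin{equation}
\zeta(z)=\int_0^{z/\tau}\frac{ds}{\sqrt{(1-s^2)(1-k^2s^2)}}
\end{equation}
maps the half plane to a rectangle of width $2K$ and height $K'$. The interval goes to the bottom edge and the rays go to the top edge. On each vertical segment the function drops by one, which costs at least $1/K'$, with equality for $1-{\rm Im}\,\zeta/K'$. The minimum is $2K/K'$, and Eq.~\eqref{eqLopt} follows. To approach it with smooth windows, take the minimizer for slightly larger $\tau$ and slightly smaller $T$, and convolve it with a narrow positive kernel of unit integral. This does not increase $\mathcal D$.

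\section{The balance law for the fluctuations\label{AppLaw}}

Equation~\eqref{eqLaw} is the supertranslation conservation law of Refs.~\cite{Strominger}, applied to a window of finite length. Because we use it for variances, we derive it here with the incoming field retained. The derivation follows the standard treatments of memory and of the classical soft theorem~\cite{WisemanWill,Thorne,BlanchetDamour,Saha}. As in those treatments, corrections are ordered by the multipole and post-Minkowskian expansions. We do not supply rigorous estimates for the nonlinear field equations.

\subsection{The long-wavelength field}

In harmonic gauge, Einstein's equations take the form $\Box\bar h^{\mu\nu}=-16\pi G\,t^{\mu\nu}$, where $t^{\mu\nu}$ includes the stress of the gravitational field. The solution is the free incoming field plus the retarded integral of $t^{\mu\nu}$. The observable $B$ probes it on scales of order $\tau$ and longer, where
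\begin{equation}
t^{\mu\nu}=\frac{P^\mu P^\nu}{P^0}\,\delta^3(\bm x-\bm z(t))+\frac{F(t-r,\n)}{r^2}\,n^\mu n^\nu+\dots,\qquad n^\mu=(1,\n).\label{eqStress}
\end{equation}
The first term is the source, with four-momentum $P^\mu(t)$ and position $\bm z(t)$. It includes any energy that crosses a horizon. The second is the averaged stress of the outgoing short waves~\cite{Isaacson}, and it is needed to conserve the total. Its linear fluctuation is the product of the classical wave with the outgoing part of the quantum field, which is $\delta F$. The product with an incoming short wave oscillates rapidly in space or in time and averages out.

Energy $dE$ that leaves the origin at time $u'$ in the direction $\n'$ contributes $4G\,dE\,[n'_An'_B]^{\rm TF}/(1-\n\cdot\n')$ to $C_{AB}$ for $u>u'$, and nothing before~\cite{Thorne}. Here $n'_A$ is the projection of $\n'$ on the sphere at $\n$. Adding all contributions,
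\begin{equation}
N_{AB}=N^{\rm in}_{AB}+4G\int d\Omega'\,F(u,\n')\,\frac{[n'_An'_B]^{\rm TF}}{1-\n\cdot\n'}
+4G\,\partial_u\frac{[P_AP_B]^{\rm TF}}{P^0-\bm P\cdot\n}+\dots\label{eqNews}
\end{equation}
The relation is linear in $N^{\rm in}_{AB}$ and $F$. Its linearization about the classical solution holds as an operator equation at leading order in $\hbar$.

We now insert Eq.~\eqref{eqNews} into $B$. The first term gives $B_{\rm in}$. For the second, take $\n'$ as the polar axis and put $\xi=\n\cdot\n'$. The kernel is $\frac12(1+\xi)(e^\theta_Ae^\theta_B-e^\phi_Ae^\phi_B)$, so only the axisymmetric part of $f$ contributes. For a Legendre polynomial $f=P_\ell(\xi)$ we have $\partial_\theta^2f-\cot\theta\,\partial_\theta f=(1-\xi^2)P_\ell''$, and
\begin{equation}
\int d\Omega\,\frac{[n'_An'_B]^{\rm TF}}{1-\n\cdot\n'}\,D^AD^Bf=\pi\int_{-1}^1d\xi\,(1+\xi)^2(1-\xi)\,P_\ell''(\xi)=4\pi f(\n').\label{eqKernel}
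\end{equation}
In the last step we integrated by parts twice. The boundary term is $4\pi P_\ell(1)$, and the remaining integral, of $P_\ell$ against a linear function, vanishes for $\ell\geq2$. The second term of Eq.~\eqref{eqNews} thus contributes exactly $Q$ to $B$, in agreement with Eq.~\eqref{eqExact}.

After an integration by parts in $u$, the third term is needed only where $\dot w\neq0$. It is quadratic in the spatial momentum, whose classical value vanishes there by assumption (iii). It therefore has no linear fluctuation. This gives Eq.~\eqref{eqLaw}, with $\mathcal R$ coming from the terms omitted in Eq.~\eqref{eqStress}.

\subsection{The remainder}

The omitted terms are of three kinds. Each must be compared with $\sigma_B$, which is of order $\hbar^{1/2}$ and is independent of $\tau$.

First, the source has multipole moments $I_\ell$ with $\ell\geq2$. They add terms proportional to $d^{\ell+1}I_\ell/du^{\ell+1}$ to the news. Moving the derivatives onto $w$, we see that they contribute at most of order $\delta I_\ell/\tau^\ell$. All dependence on the internal state of the source, other than through $F$, enters here. The moments of a bound source have fluctuations of order $\hbar^{1/2}$ that do not grow with $\tau$, so these terms vanish in the limit. A noisier source only requires a larger $\tau$.

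Second, the short waves emerge from a region of size $R$ and not from a point. Expanding their retarded field about the origin brings in one derivative of $w$ for each power of $R$. The correction is of relative order $R/\tau$.

Third, the long waves propagate in the field of the source and of its radiation, which is of order $GM/r$. At frequency $\omega$ this gives the usual tail terms, of relative order $GM\omega$ up to logarithms~\cite{BlanchetDamour,Saha}. The part that grows as $\ln r$ is absorbed in the Bondi time $u$. Absorption and spontaneous emission of long waves by a horizon are of higher order in $GM\omega$.

Together these give $\Var\mathcal R/\sigma_B^2=O(R^2/\tau^2)$, up to logarithms, for a fixed $f$ and a fixed window shape. Hawking radiation at the frequency of the burst is part of $\delta N_{AB}$ and is included in $\delta Q$. The energy that it carries by itself is of order $\hbar$, and is negligible for $T$ much shorter than the evaporation time.

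\subsection{Recoil\label{AppRecoil}}

Suppose that the source starts at rest and ends with a nonzero classical momentum, which we take along the polar axis. The third term of Eq.~\eqref{eqNews} then has a linear fluctuation. Its parts proportional to $\delta P^0$ and $\delta P^z$ are axisymmetric, and its parts proportional to $\delta P^x$ and $\delta P^y$ vary as $e^{\pm i\phi}$. All of them drop out of $B$ if $f$ contains no azimuthal harmonics $0$ or $\pm1$. For such $f$, Eqs.~\eqref{eqLaw} and~\eqref{eqKappa} hold unchanged, and so does $S=1/(1+\kappa^2)$. Averaging over $f\propto\sin^2\theta\cos2\phi$ and $f\propto\sin^2\theta\sin2\phi$ replaces Eq.~\eqref{eqUniversal} by
\begin{equation}
\kappa^2\geq\frac{5}{4\pi}\,LG\int d\Omega\,\sin^4\theta\;\mathcal W,
\end{equation}
which is positive whenever there is radiation.

\section{Exact analysis of a damped mode\label{AppRD}}

The quantity $\mathcal D$ is not local in time, so $\mathcal W$ depends on how the ringdown begins. We can nevertheless minimize it over all possible beginnings. Let $g(u)$ be a complex function equal to $e^{-pu}$ for $u>0$, where ${\rm Re}\,p=\gamma>0$. We claim that
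\begin{equation}
\mathcal D[g]\geq\frac{|p|}{2\gamma}=|p|\int_0^\infty du\,|g|^2.\label{eqLemma}
\end{equation}

As in Appendix~\ref{AppNoise}, $\mathcal D[g]$ is the Dirichlet integral of the harmonic extension of $g$. Pull this extension back to the first quadrant by $z=\zeta^2$, and reflect it evenly across the imaginary axis. The result is a function on the upper half plane with Dirichlet integral $2\mathcal D[g]$ and boundary values $e^{-ps^2}$ at real $\zeta=s$. The harmonic function has the least Dirichlet integral among functions with those boundary values. The Fourier transform of $e^{-ps^2}$ is $\sqrt{\pi/p}\;e^{-q^2/4p}$, so
\begin{equation}
2\mathcal D[g]\geq\int_{-\infty}^\infty\frac{dq}{2\pi}\,|q|\,\frac{\pi}{|p|}\,e^{-\gamma q^2/2|p|^2}=\frac{|p|}{\gamma}.
\end{equation}
This proves Eq.~\eqref{eqLemma}. The constant is sharp, since the harmonic extension of the Gaussian is itself even under the reflection and can be mapped back to give an admissible $g$.

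In terms of $H=r(h_+-ih_\times)$ we have $F=|\dot H|^2/16\pi G$ and $\mathcal W=\mathcal D[\dot H]/16\pi G$. For axisymmetric $f$, different azimuthal harmonics of $H$ do not interfere in $\int f^2\mathcal W$, and each makes a nonnegative contribution. We keep only the two in Eq.~\eqref{eqRD}. At each polar angle they obey Eq.~\eqref{eqLemma}, with $p=i\omega_Q$ and $p=-i\omega_Q^*$. Therefore
\begin{equation}
\int d\Omega\,f^2\,\mathcal W\geq|\omega_Q|\,E_{\rm RD}\int d\Omega\,f^2\;\frac{|{}_{-2}Y_{22}|^2+|{}_{-2}Y_{2,-2}|^2}{2}.\label{eqAng}
\end{equation}
This inequality holds for any axisymmetric $f$. Setting $f=1$ gives $W\geq|\omega_Q|E_{\rm RD}$, and that step works equally well for spheroidal harmonics.

Finally, $|{}_{-2}Y_{2,\pm2}|^2=(5/64\pi)(1\pm\xi)^4$ with $\xi=\cos\theta$. For $f=Y_{20}$ the angular integral in Eq.~\eqref{eqAng} is
\begin{equation}
\frac{5}{4\pi}\cdot\frac{5}{32}\int_{-1}^1d\xi\,(1+6\xi^2+\xi^4)\,\frac{(3\xi^2-1)^2}{4}=\frac{5}{4\pi}\cdot\frac27=\frac{5}{14\pi}.
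\end{equation}
Inserting this and $\Lambda_2=24$ into Eq.~\eqref{eqKappa} gives Eq.~\eqref{eqKRD}.

\end{document}
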